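# A direct proof that the Bockstein spectral sequence of an enveloping algebra consists of enveloping algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott proved that, for $p$ odd, every page of the mod $p$ Bockstein spectral sequence of the enveloping algebra of a connected differential graded Lie algebra, free of finite type over $\mathbb Z_{(p)}$, is again an enveloping algebra. We give a short elementary proof that treats each page directly. The operation $a\mapsto a^p/p$ on cochains yields a left inverse to the $p$-th power map on the primitives of the page. The kernel of this left inverse is the required Lie algebra.

## 1. Introduction

Throughout, $p$ is an odd prime and $R=\mathbb Z_{(p)}$. We write $(E^r(C),\beta^r)$ for the mod $p$ Bockstein spectral sequence of an $R$-free complex $C$. We prove the following theorem of Scott [S1, Theorem 3 of the arXiv version].

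**Theorem.** *Let $(L,\partial)$ be a differential graded Lie algebra over $R$ that is concentrated in positive degrees and is $R$-free of finite type. Let $\iota:L\to UL$ be the inclusion. For every $r\ge1$ there is a $\beta^r$-stable graded Lie subalgebra $L^r\subset E^r(UL)$ such that*

1. *the induced map $U(L^r,\beta^r)\to(E^r(UL),\beta^r)$ is an isomorphism of differential graded Hopf algebras;*
2. *the image of $E^r(\iota)$ is contained in $L^r$.*

Scott's two theorems on loop spaces follow from this by passing to Anick's model, exactly as in [S1]. We state and deduce them in Section 5.

### Previous work

Milnor and Moore [MM] showed that the rational loop space homology of a simply connected space is an enveloping algebra. Halperin [H] showed that $H(UL)$ is an enveloping algebra over $\mathbb F_p$, which gives the Hopf algebra structure of $E^1$.

The only proof of the full theorem that I know of is Scott's. It is an induction on $r$. Each step builds a minimal model of the Chevalley–Eilenberg cochains of $L^{r-1}$, extends it to acyclic closures, and applies Halperin's theory [H, §§2, 3, 5–7]. A compatible system of divided power morphisms between the cohomology pages then controls $\beta^r$. Assertion 2 needs a further comparison of acyclic closures. Scott's later work [S2] builds on this construction.

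André [An] and Sjödin [Sj] showed that the dual of a connected Hopf algebra with divided powers is an enveloping algebra. This does not apply directly to a page, because divided powers of cochains do not descend to the page (Remark 1).

### What is new

The statement is Scott's, and the proof is new. It uses no minimal models, acyclic closures, Chevalley–Eilenberg complexes or differential Tor. It uses neither Halperin's theorem nor the André–Sjödin theorem, and it needs no structure theorem for the earlier pages. The main new step is Lemma 2, which comes down to the single identity (5).

There are only two outside inputs. One is the standard description of the Bockstein spectral sequence. The other is the Poincaré–Birkhoff–Witt fact that $UL$ is $R$-free, which is already needed to state the theorem.

Several ideas are borrowed. Cutting out a Lie algebra as the annihilator of divided powers comes from [An, Sj]. Scott [S1] controls $\beta^r$ by observing that the differential of a divided power is decomposable, and so do we. Detecting $p$-th powers through a coproduct formula is in the spirit of Browder [B]. Lemma 4 is classical [MM], and we reprove it by a triangular pairing argument of the kind used in [Sj].

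## 2. Set-up

All elements are homogeneous, the Koszul sign rule is in force, and "commutative" means graded commutative.

**The spectral sequence** (see [B]). For an $R$-free chain or cochain complex $(C,d)$ and $k\ge0$, put
$$Z_k(C)=\{c\in C: dc\in p^kC\}.$$
We start the spectral sequence at $E^0(C)=C/pC$. There are natural surjections $Z_k(C)\to E^k(C)$, written $c\mapsto[c]_k$, with the following properties:

- $[c]_0$ is $c$ mod $p$;
- $\beta^k[c]_k=[p^{-k}dc]_k$;
- for $c\in Z_{k+1}(C)$, the element $[c]_{k+1}\in E^{k+1}=H(E^k,\beta^k)$ is the homology class of $[c]_k$.

In particular, for $c\in Z_r(C)$,
$$[c]_r=0\quad\text{if } c\in pC,\quad\text{or if } c=p^{-k}db\text{ with } b\in Z_k(C),\ k<r. \tag{1}$$

The Künneth map $E^k(C)\otimes E^k(C')\to E^k(C\otimes C')$, given by $[u]_k\otimes[v]_k\mapsto[u\otimes v]_k$, is an isomorphism of complexes. For $C$ of finite type, evaluation mod $p$ identifies $E^k(\operatorname{Hom}(C,R))$ with the dual complex of $E^k(C)$. Both facts are clear for $k=0$, and they pass to homology because $\mathbb F_p$ is a field.

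**Notation.** Let $B$ be the graded $R$-dual of $UL$. It is a commutative differential Hopf algebra, $R$-free of finite type, with differential $d$ and coproduct $\psi$. Put $I=B^{>0}$, so that $B=R\oplus I$ as a complex.

Fix $r\geq 1$ and put
$$E=E^r(UL),\qquad F=E^r(B),\qquad J=F^{>0}=E^r(I).$$
Then $E$ and $F$ are dual connected differential Hopf algebras of finite type over $\mathbb F_p$, and $F$ is commutative.

Let $P\subset E$ be the space of primitives, which is dual to $J/J^2$. It is closed under commutators, under $\beta^r$, and under $p$-th powers of even elements. It contains the image of $E^r(\iota)$, since the elements of $L$ are primitive in $UL$.

For $h_1,\dots,h_m\in J$ and $x_1,\dots,x_n\in P$ we have, with Koszul signs,
$$\langle h_1\cdots h_m,\;x_1\cdots x_n\rangle=
\begin{cases}0&\text{if } m>n,\\[2pt] \sum_{\sigma\in S_n}\pm\prod_i\langle h_i,x_{\sigma(i)}\rangle&\text{if } m=n.\end{cases}\tag{2}$$
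Indeed, the iterated coproduct of $x_1\cdots x_n$ is the signed sum over all ways of distributing the $x_j$ among $m$ tensor factors, and each $h_i$ annihilates $1$.

## 3. The operation $b\mapsto b^p/p$

**Lemma 1.** *If $b$ has positive even degree in $B$ or in $B\otimes B$, then $b^p$ is divisible by $p$.*

*Proof.* Since $B\otimes B$ is the dual of $U(L\oplus L)$, it is enough to treat $B$. Write $\psi b=1\otimes b+c$ with $c\in I\otimes B$. Then
$$\psi(b^p)\equiv1\otimes b^p+c^p\pmod p,\qquad c^p\in I^2\otimes B.$$
An element $x\in L$ is primitive, so it is annihilated by $1$ and by $I^2$. Hence $\langle b^p,xy\rangle=\langle\psi(b^p),x\otimes y\rangle\equiv0\pmod p$ for all $y\in UL$. The products $xy$ span $UL$ in positive degrees. ∎

For such $b$ define $\gamma(b)=b^p/p$. There is no torsion, so $\gamma$ commutes with $\psi$, and
$$d\gamma(b)=b^{p-1}\,db.\tag{3}$$
Thus $\gamma$ preserves each $Z_k$. The multinomial theorem gives
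$$\gamma\Big(\sum_j b_j\Big)=\sum_j\gamma(b_j)+\big(\text{an integer combination of products of $p$ of the } b_j\big).\tag{4}$$

**Lemma 2.** *If $w\in Z_r(I\otimes I)$ has even degree, then $[\gamma(w)]_r\in J^p\otimes J^p$.*

*Proof.* We first show that $w$ is a sum of elements of $Z_r(I\otimes I)$ of three types:

- (a) $u\otimes v$ with $u,v\in Z_r(I)$;
- (b) $p^{-k}d(u\otimes v)$ with $u,v\in Z_k(I)$ and $0\le k<r$;
- (c) $pc$ with $c\in I\otimes I$.

By the Künneth isomorphism, subtracting terms of type (a) makes $[w]_r=0$. Suppose $[w]_{k+1}=0$ for some $k<r$. Then $[w]_k$ is a $\beta^k$-boundary. By Künneth again, it is the class of a sum of terms of type (b). These terms are cycles, so they lie in $Z_r$, and subtracting them makes $[w]_k=0$. We end with $[w]_0=0$, which is type (c).

A product of $p$ elements of $Z_r(I\otimes I)$ has its class in $J^p\otimes J^p$. By (4), it therefore suffices to show that $[\gamma(w)]_r=0$ when $w$ is of one of the three types.

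In type (a), $\gamma(u\otimes v)$ is $0$ if $u,v$ are odd, and is $p\,\gamma(u)\otimes\gamma(v)$ if they are even. In type (c), $\gamma(pc)=p^{p-1}c^p$. In both cases (1) applies.

In type (b), $u\otimes v$ has odd degree. So $u\otimes v=st$, where $s$ is the even one and $t$ the odd one of $u\otimes1$ and $1\otimes v$. Put $s'=p^{-k}ds$ and $t'=p^{-k}dt$, so that $w=st'+s't$. Since $t^2=0$ and $dt'=0$, the binomial theorem and (3) give
$$\gamma(w)=\gamma(s)\,(t')^{p}+s^{p-1}s'\,t\,(t')^{p-1}=p^{-k}\,d\big(\gamma(s)\,t\,(t')^{p-1}\big).\tag{5}$$
Here $\gamma(s)$ is defined because $s$ has positive degree. Again (1) applies. ∎

**Lemma 3.** *Let $a\in Z_r(B)$ have degree $2n>0$, and put $f=[a]_r$ and $g=[\gamma(a)]_r$. Then*

1. *$\langle g,x^p\rangle=-\langle f,x\rangle$ for all $x\in P_{2n}$;*
2. *$g$ annihilates $[P,P]$, $\beta^rP$, and the image of $E^r(\iota)$.*

*Proof.* Write $\psi a=a\otimes1+1\otimes a+w$, where $w\in Z_r(I\otimes I)$. Let $M=J\otimes F+F\otimes J$ be the augmentation ideal of $F\otimes F$.

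Expand $\psi\gamma(a)=\gamma(a\otimes1+1\otimes a+w)$ as in (4) and take classes. Since $[w]_r\in M^2$, every $p$-fold product involving $w$ has its class in $M^{p+1}$. So does $\gamma(w)$, by Lemma 2. Therefore
$$\psi g\equiv g\otimes1+1\otimes g+\sum_{i=1}^{p-1}\frac1p\binom pi\,f^i\otimes f^{p-i}\pmod{M^{p+1}}.\tag{6}$$
By (2), the ideal $M^k=\sum_{i+j=k}J^i\otimes J^j$ annihilates $y\otimes z$ whenever $y$ and $z$ are products of primitives with fewer than $k$ factors in total.

Evaluate (6) on $x\otimes x^{p-1}$, where $x\in P_{2n}$. Only the term $f\otimes f^{p-1}$ contributes. By (2) and the theorems of Wilson and Fermat,
$$\langle g,x^p\rangle=\langle f,x\rangle\langle f^{p-1},x^{p-1}\rangle=(p-1)!\,\langle f,x\rangle^p=-\langle f,x\rangle .$$

Next evaluate (6) on $x\otimes y$, where $x,y\in P$. Since $p>2$, no term contributes. So $\langle g,xy\rangle=0$, and $g$ annihilates $[P,P]$.

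By (3), $\beta^rg=f^{p-1}\beta^rf\in J^2$. Hence $\langle g,\beta^rx\rangle=\pm\langle\beta^rg,x\rangle=0$ for $x\in P$.

Finally, any $\ell\in L$ is primitive in $UL$, so $p\langle\gamma(a),\ell\rangle=\langle a^p,\ell\rangle=0$ in $R$. Thus $\gamma(a)$ annihilates $L$, and $g$ annihilates the image of $E^r(\iota)$. ∎

## 4. Proof of the theorem

Given a totally ordered family $(y_j)$, call an ordered monomial $y^\alpha=\prod_jy_j^{\alpha_j}$ *restricted* if $\alpha_j<p$ for even $y_j$ and $\alpha_j\le1$ for odd $y_j$.

**Lemma 4.** *The restricted monomials in any totally ordered basis $(y_j)$ of $P$ form a basis of $E$.*

*Proof.* Choose $h_j\in J$ with $\langle h_i,y_j\rangle=\delta_{ij}$. They project to a basis of $J/J^2$, so they generate $F$. Odd elements of $F$ have square zero. Even elements of $J$ have $p$-th power zero, by Lemma 1 and (1). Hence the restricted monomials $h^\alpha$ span $F$.

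Fix a degree, and order the finitely many restricted exponents $\alpha$ of that degree by their length $\sum_j\alpha_j$. By (2), the matrix $\langle h^\alpha,y^{\alpha'}\rangle$ is triangular, with diagonal entries $\pm\prod_j\alpha_j!\ne0$. So the $y^\alpha$ are linearly independent. Their number is at least the dimension of $F$ in that degree, which equals the dimension of $E$. ∎

**Definition of $L^r$.** For each $n\geq 1$, choose a basis $(e_i)$ of $P_{2n}$ and elements $a_i\in Z_r(B)$ of degree $2n$ with $\langle[a_i]_r,e_j\rangle=\delta_{ij}$. Define a linear map
$$V:P_{2np}\to P_{2n},\qquad V(z)=-\sum_i\big\langle[\gamma(a_i)]_r,\,z\big\rangle\,e_i .$$
Put $V=0$ on $P_m$ when $2p\nmid m$. By Lemma 3,
$$V(x^p)=x\quad\text{for every even }x\in P,\tag{7}$$
and $V$ annihilates $[P,P]$, $\beta^rP$ and the image of $E^r(\iota)$. Consequently
$$L^r:=\ker V\subset P$$
is a $\beta^r$-stable graded Lie subalgebra containing the image of $E^r(\iota)$. This proves assertion 2.

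**The map $UL^r\to E$ is an isomorphism.** Let $x_1,x_2,\dots$ be a basis of $L^r$. Consider the family of elements $x_i^{p^k}$, where $k\ge0$ if $x_i$ is even and $k=0$ if $x_i$ is odd. We show by induction on degree that it is a basis of $P$.

In degrees not divisible by $2p$, only $k=0$ occurs and $P=L^r$. In degree $2np$, the members with $k=0$ form a basis of $\ker V$. By (7), $V$ carries the remaining members bijectively to the members of degree $2n$, which form a basis of $P_{2n}$ by induction. So the members of degree $2np$ form a basis of $P_{2np}$.

Order this basis lexicographically by $(i,k)$. Expanding exponents in base $p$ shows that its restricted monomials are exactly the monomials
$$x_1^{n_1}x_2^{n_2}\cdots,\qquad n_i\ge0,\quad n_i\le1\text{ for odd }x_i,\tag{8}$$
each occurring once. By Lemma 4 they form a basis of $E$.

The monomials (8) also span $UL^r$, by the relations $xy=\pm yx+[x,y]$ and, for odd $x$, $x^2=\frac12[x,x]$. So the algebra map $UL^r\to E$ sends a spanning family to a basis, and it is bijective. It commutes with the coproducts and the differentials because it does so on $L^r$. This proves assertion 1. ∎

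## 5. Loop spaces

Let $X$ be a finite, $n$-dimensional, $q$-connected CW complex with $q\ge1$, and let $p\ge n/q$ be an odd prime. Anick's theorem [A] (see also [S3]) provides a differential graded Lie algebra $L_X$ satisfying the hypotheses of the Theorem, together with a quasi-isomorphism of chain algebras
$$UL_X\to C_*(\Omega X;R)$$
that commutes with the diagonals up to homotopy.

**Corollary** ([S1, Theorems 1 and 2]). *For every $r\geq 1$, the page $E^r(\Omega X)$ is the enveloping algebra of a differential graded Lie algebra $(L^r,\beta^r)$ that contains the image of $E^r(L_X)\to E^r(\Omega X)$.*

*Proof.* Anick's map induces isomorphisms of differential Hopf algebras $E^r(UL_X)\cong E^r(\Omega X)$ for all $r\ge1$. Apply the Theorem to $L_X$. ∎

## 6. Remarks

These remarks are not needed for the proof.

**Remark 1 (why Lemma 2 is needed).** The operation $\gamma$ does not descend to $F$. Let $L$ be abelian on generators $x,y$ with $|x|=2n$ and $\partial x=py$, and let $a\in B^{2n}$ be the cocycle dual to $x$. Then $[a]_2=0$. But $x^p\in Z_2(UL)$ and $\langle\gamma(a),x^p\rangle=(p-1)!$, so $[\gamma(a)]_2\ne0$. Identity (5) shows that this does not happen on $I\otimes I$, which is all that the coproduct formula (6) requires.

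**Remark 2 (the limit page).** The proof also works for $r=\infty$, with $Z_\infty$ the cycles and $\beta^\infty=0$. By finite type, the spectral sequence stabilizes in each degree. So a cycle that vanishes in $E^\infty$ vanishes on some finite page, and the descent in Lemma 2 starts there.

**Remark 3 (compatibility between pages).** Scott's construction has the further property that $H(L^r,\beta^r)\to E^{r+1}(UL)$ lands in $L^{r+1}$. This can be arranged here too.

Given $L^r$, call an even $a\in Z_r(I)$ *good* if $[\gamma(a)]_r$ annihilates $L^r$. The chosen $a_i$ are good. So are the multiples of $p$ in $Z_r(I)$ and the even products $uv$ with $u,v\in Z_r(I)$, since $\gamma$ sends these to multiples of $p$. Sums of good elements are good by (4). Hence every even class in $J$ has a good representative $a$.

Suppose that $[a]_r$ is a $\beta^r$-cycle, and let $a'\in Z_{r+1}(I)$ represent its homology class. Descending through the pages as in Lemma 2 writes $a-a'$ as a cycle plus a multiple $pc$ of $p$. Then $a-pc$ is good, lies in $Z_{r+1}(I)$, and represents the same class. So $L^{r+1}$ can be defined using good representatives only. With that choice it contains the class of every $\beta^r$-cycle of $L^r$.

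## References

[An] M. André, *Hopf algebras with divided powers*, J. Algebra 18 (1971), 19–50.

[A] D. J. Anick, *Hopf algebras up to homotopy*, J. Amer. Math. Soc. 2 (1989), 417–453.

[B] W. Browder, *Torsion in H-spaces*, Ann. of Math. (2) 74 (1961), 24–51.

[H] S. Halperin, *Universal enveloping algebras and loop space homology*, J. Pure Appl. Algebra 83 (1992), 237–282.

[MM] J. W. Milnor and J. C. Moore, *On the structure of Hopf algebras*, Ann. of Math. (2) 81 (1965), 211–264.

[S1] J. A. Scott, *Algebraic structure of the loop space Bockstein spectral sequence*, arXiv:math/9912106. Published as *Algebraic structure in the loop space homology Bockstein spectral sequence*, Trans. Amer. Math. Soc. 354 (2002), 3075–3084.

[S2] J. A. Scott, *A torsion-free Milnor–Moore theorem*, arXiv:math/0103223.

[S3] J. A. Scott, *Hopf algebras up to homotopy and the Bockstein spectral sequence*, Algebr. Geom. Topol. 5 (2005), 119–128.

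[Sj] G. Sjödin, *Hopf algebras and derivations*, J. Algebra 64 (1980), 218–229.
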